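\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\out}{\mathrm{out}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
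\numberwithin{equation}{section}

\begin{document}

\title[IDS in Coulomb gas random environment]{IDS for Schr\"odinger operators in Coulomb gas random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Lifshitz singularity of the integrated density of states $\Lambda$ of
\[
H^\omega=\phi(-\Delta)+V^\omega \quad\text{on } \R^d,\ d\ge2,
\]
when the impurities generating $V^\omega$ form a Coulomb gas at an arbitrary positive temperature. The Ginibre process is a special case. For the Laplacian we prove that $E^{1+d/2}\log\Lambda(E)$ converges as $E\searrow0$, and we identify the limit through the Kohler-Jobin inequality. For Bernstein functions with $\phi(\lambda)\asymp\lambda^{\alpha/2}$ near zero the Lifshitz exponent is $1+d/\alpha$. When $\alpha<2$, this shows that an empty ball is not the most likely trap. The proof reduces $V^\omega$ to an alloy-type potential indexed by cells. It combines this reduction with a sharp estimate for holes of arbitrary shape in the infinite gas.

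\bigskip
\noindent
2020 {\it MS Classification}: Primary 82B44, 60K37; Secondary 60G55, 82B05, 47D08.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu^\omega$ be the counting measure of an infinite-volume Coulomb gas in $\R^d$, $d\ge2$, at inverse temperature $\beta>0$. This is a stationary system of equal point charges in a neutralizing background of unit density, see Definition \ref{def:gas}. Its best known instance is the Ginibre process, for which $d=2$ and $\beta=4\pi$ in our normalization. We attach a profile $W\geq 0$ to every charge and obtain the potential
\begin{equation}\label{eq:V}
V^\omega(x)=\int_{\R^d}W(x-y)\,\mu^\omega(dy).
\end{equation}

Our aim is to describe the low-energy behaviour of the \emph{integrated density of states} (IDS), denoted by $\Lambda$, of the operator
\[
H^\omega=\phi(-\Delta)+V^\omega\quad\text{in } L^2(\R^d),
\]
where $\phi$ is a Bernstein function. The assumptions are stated in Section \ref{sec:op}. Assumption (\textbf{W}) asks for a bounded, compactly supported profile. The main part of (\textbf{B}) is that $\phi(\lambda)\asymp\lambda^{\alpha/2}$ near zero, for some $\alpha\in(0,2]$.

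Let $B_1$ be the unit ball, let $j_d$ be the first positive zero of the Bessel function $J_{d/2-1}$, and put
\[
K_d=\frac{|B_1|\,j_d^{\,d+2}}{d(d+2)} .
\]
Our main result is the following.

\begin{theorem}\label{th:main}
Let $\phi(\lambda)=\lambda$ and assume \textup{(\textbf{W})}. Then for every $d\ge2$, every $\beta>0$ and every infinite-volume Coulomb gas,
\[
\lim_{E\searrow0}E^{1+d/2}\log\Lambda(E)=-\frac{\beta}{2}K_d .
\]
In particular, for the Ginibre process of unit intensity, $\log\Lambda(E)\sim-\frac14\pi^2j_2^4E^{-2}$.
\end{theorem}

For other kinetic terms, among them the stable and the relativistic ones, we find the exponent.

\begin{theorem}\label{th:phi}
Assume \textup{(\textbf{B})} and \textup{(\textbf{W})}. There are $c,C>0$ such that for all small $E>0$
\[
-C\,\ell(E)\,E^{-1-d/\alpha}\le\log\Lambda(E)\le-c\,E^{-1-d/\alpha},
\]
where $\ell(E)=\log(1/E)$ if $d=2$ and $\alpha<2$, and $\ell(E)=1$ in all other cases.
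\end{theorem}

We do not determine the constant for general $\phi$, and we do not remove the logarithmic gap in the plane. Theorem \ref{th:main} also yields the analogue of the Donsker--Varadhan asymptotics.

\begin{corollary}\label{cor:DV}
Assume \textup{(\textbf{W})}, and let $(X_t,\mathbf P^x)$ be the Brownian motion with generator $\Delta$, independent of the gas. Then
\[
\lim_{t\to\infty}t^{-\frac{d+2}{d+4}}\log\bE\,\mathbf E^0\Big[e^{-\int_0^tV^\omega(X_s)\,ds}\Big]
=-\frac{d+4}{d+2}\Big(\frac{(d+2)\beta K_d}{4}\Big)^{\frac2{d+4}} .
\]
\end{corollary}

For Poisson impurities the corresponding problem is classical. Donsker and Varadhan \cite{DV}, Pastur \cite{Pas} and Nakao \cite{Nak} obtained the exponent $d/2$, with a constant given by the Faber--Krahn inequality. For non-local kinetic terms the exponent is $d/\alpha$, see \^Okura \cite{Oku}, and Kaleta and Pietruska-Pa{\l}uba \cite{KP} for alloy-type potentials. Sznitman \cite{Szn} treated Gibbsian traps with short-range interaction, where the cost of a hole is still proportional to its volume. Perturbed lattices were studied by Fukushima \cite{Fuk} and by Fukushima and Ueki \cite{FU}. There the points are correlated, but their displacements are independent.

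The Coulomb gas has no such independence. Its interaction is not integrable, and it suppresses large-scale fluctuations of the density. Lifshitz tails in media with suppressed fluctuations were analysed by Karcher, Gopalakrishnan and Rechtsman \cite{KGR} with a non-rigorous instanton method. To our knowledge, not even the Lifshitz exponent has been established for any Coulomb gas, the Ginibre process included.

One obstacle is the hole probability itself. Jancovici, Lebowitz and Manificat \cite{JLM} predicted that an empty ball of radius $R$ has probability $\exp(-\mathrm{const}\cdot\beta R^{d+2})$, with the constant given by electrostatics. For the Ginibre process this is known, see Forrester \cite{For} for discs and Adhikari and Reddy \cite{AR} for other fixed shapes. Adhikari \cite{Adh} treated macroscopic holes of planar gases at general $\beta$. Local laws at general $\beta$ are due to Lebl\'e \cite{Leb}, Bauerschmidt, Bourgade, Nikula and Yau \cite{BBNY}, and Armstrong and Serfaty \cite{AS}. Thoma \cite{Tho} proved overcrowding estimates. We need the sharp constant in infinite volume, uniformly over sets which may be rough at the scale of the interparticle distance. This is provided by Theorem \ref{th:hole}. For balls it gives, for all $d\geq2$ and $\beta>0$,
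\begin{equation}\label{eq:JLM}
\log\bP\big(\mu^\omega(B_R)=0\big)=-\frac{\beta|B_1|}{2d(d+2)}R^{d+2}+O(R^{d+1}).
\end{equation}

An auxiliary step of our upper bound follows Balsam, Kaleta, Olszewski and Pietruska-Pa{\l}uba \cite{BKOP}. They bound a Poisson potential on a nested fractal from below by an alloy-type potential whose sites are cells and whose couplings record the occupation of the cells. We make the same reduction. In \cite{BKOP} the couplings are independent Bernoulli variables, and the proof ends with Temple's inequality and a binomial estimate. Our couplings are strongly dependent occupation numbers, and we argue differently. We show that a low eigenvalue forces some union of cells $D$ to be almost empty. In a ball of radius $R$ there are only $e^{O(R^d)}$ such unions, which is negligible compared with the electrostatic cost of emptying $D$. This cost is $\beta/2$ times the \emph{torsional rigidity} of $D$. Thus the Faber--Krahn inequality gives way to the Kohler-Jobin inequality.

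For $\alpha<2$, an empty ball would give the exponent $(d+2)/\alpha$, which is larger than $1+d/\alpha$. It is cheaper to gather the charges of the ball into sparse, heavy clusters. Traps perforated by small obstacles also occur in \cite{Fuk}.

Section \ref{sec:prel} fixes the setting. Hole probabilities are estimated in Section \ref{sec:hole}. The upper bound for the IDS is proved in Section \ref{sec:upper}. Section \ref{sec:lower} gives the lower bound and completes the proofs. Appendix \ref{sec:app} contains a lemma on the obstacle problem.

\section{Preliminaries}\label{sec:prel}

We write $B_r$ for the open ball of radius $r$, $\|\cdot\|$ for the norm of $L^2(\R^d)$, and $D^a=\{x:\dist(x,D)<a\}$. The constants $c,C>0$ may change from line to line. We often drop $\omega$ from the notation.

\subsection{The Coulomb gas}
Let $g$ be the fundamental solution of $-\Delta g=\delta_0$, that is,
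\[
g(x)=-\frac{1}{2\pi}\log|x|\quad(d=2),\qquad g(x)=\frac{|x|^{2-d}}{d(d-2)|B_1|}\quad(d\ge3).
\]
Let $\Theta(x)=|x|^2/(2d)$, so that $\Delta\Theta=1$. The gas of $N$ particles is the probability measure $\bP_N$ on $(\R^d)^N$ with density $Z_N^{-1}e^{-\beta\cH}$, where
\[
\cH(x_1,\dots,x_N)=\sum_{i<j}g(x_i-x_j)+\sum_i\Theta(x_i).
\]
Define $R_N$ by $|B_{R_N}|=N$.

\begin{definition}\label{def:gas}
A stationary point process $\mu^\omega$ is an \emph{infinite-volume Coulomb gas} if it is the limit in law, in the vague topology and along some sequence $N\to\infty$, of $\sum_i\delta_{x_i-z_N}$. Here $(x_i)$ has law $\bP_N$, and $z_N$ is an independent random point with $|z_N|\le R_N/2$.
\end{definition}

Such processes exist for all $d$ and $\beta$. Indeed, take $z_N$ uniform in $B_{R_N/2}$. The laws are tight by Proposition \ref{prop:local} below. Every limit point is stationary, since the law of $z_N$ is asymptotically invariant under each translation. For $d=2$, $\beta=4\pi$ and $z_N=0$ we obtain the Ginibre process. Neither uniqueness nor ergodicity of the limit will be used.

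\subsection{Torsional rigidity}
Let $D$ be a bounded open set and let $\lambda_1(D)$ be the first eigenvalue of its Dirichlet Laplacian. Let $w_D\in H^1_0(D)$ solve $-\Delta w_D=1$. The torsional rigidity of $D$ is
\[
T(D)=\int w_D=\|\nabla w_D\|^2=\max_{v\in H_0^1(D)}\Big(2\int v-\|\nabla v\|^2\Big).
\]
For $L>0$, let $T_L(D)$ be the same maximum restricted to $0\le v\le L$. If $D\subset B_R$, then $0\le w_D\le R^2/(2d)$, so that $T_L(D)=T(D)$ for $L\ge R^2$. We also have
\begin{equation}\label{eq:T}
T(D)\le\frac{|D|}{\lambda_1(D)},\qquad T(B_R)=\frac{|B_1|R^{d+2}}{d(d+2)},\qquad \lambda_1(B_R)=\frac{j_d^2}{R^2}.
\end{equation}
The extension of $w_D$ by zero satisfies $\Delta w_D\ge-1$ in the sense of distributions on $\R^d$. To see this, test the equation with $v\min(w_D/\eps,1)$, where $0\le v\in C_c^\infty(\R^d)$, and let $\eps\searrow0$.

\begin{proposition}[Kohler-Jobin inequality, \cite{KJ}; see \cite{Bra} for general open sets]\label{prop:KJ}
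For every nonempty bounded open set $D\subset\R^d$,
\[
T(D)\,\lambda_1(D)^{1+d/2}\ge T(B_1)\,\lambda_1(B_1)^{1+d/2}=K_d .
\]
\end{proposition}

\subsection{Random Schr\"odinger operators and the IDS}\label{sec:op}
We use two assumptions. The first is the Euclidean form of assumption (B) in \cite{BKOP}.

\begin{itemize}
\item[(\textbf{B})] $\phi$ is a Bernstein function with $\phi(\lambda)/\log\lambda\to\infty$ as $\lambda\to\infty$. There are $\alpha\in(0,2]$ and $C_1,C_2>0$ such that $C_1\lambda^{\alpha/2}\le\phi(\lambda)\le C_2\lambda^{\alpha/2}$ for $0<\lambda\le1$.
\item[(\textbf{W})] $W\ge0$ is a bounded Borel function with compact support, and $W\ge A_0>0$ on some ball.
\end{itemize}

Translating $W$ does not affect the law of $V^\omega$. We may therefore assume that $W\ge A_0$ on $B_{a_0}$ and $\supp W\subset B_{a_1}$, for some $a_0,a_1>0$. The function $\phi$ is increasing and concave. Hence it is subadditive, $\phi(t\lambda)\le t\phi(\lambda)$ for $t\ge1$, and
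\begin{equation}\label{eq:phi}
\phi(1)\min(\lambda,1)\le\phi(\lambda)\le\phi(1)(1+\lambda),\qquad \phi(\lambda)\le C(\lambda^{\alpha/2}+\lambda).
\end{equation}

Let $\cE(f)=\int\phi(|\xi|^2)|\hat f(\xi)|^2d\xi$, with the unitary Fourier transform. The potential \eqref{eq:V} is nonnegative and locally bounded. We define $H^\omega$ by the closed form
\[
\cE^V(f)=\cE(f)+\int V^\omega|f|^2 .
\]
For a ball $B$ we put
\[
\lambda_1^V(B)=\inf\{\cE^V(f):f\in C_c^\infty(B),\ \|f\|=1\}.
\]
Fix a real $\eta\in C_c^\infty(B_1)$ with $\|\eta\|=1$, and let $\eta_R=R^{-d/2}\eta(\cdot/R)$. By \eqref{eq:phi},
\begin{equation}\label{eq:eta}
\cE(\eta_R)\le CR^{-\alpha},\qquad R\ge1 .
\end{equation}

Let $P_E=\one_{[0,E]}(H^\omega)$. By the Feynman--Kac formula \cite{DC}, the kernel of $e^{-H^\omega}$ is dominated by that of $e^{-\phi(-\Delta)}$. Since $\int e^{-2\phi(|\xi|^2)}d\xi<\infty$, we get for every bounded function $b$
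\begin{equation}\label{eq:HS}
\|P_E\,b\|_{\HS}^2\le e^{2E}\|e^{-H^\omega}b\|_{\HS}^2\le Ce^{2E}\|b\|^2 .
\end{equation}
The IDS is given by the usual trace formula. With $I_0=[0,1)^d$,
\[
\Lambda(E)=\bE\,\mathrm{Tr}(\one_{I_0}P_E\one_{I_0})=\bE\|P_E\one_{I_0}\|_{\HS}^2 .
\]
By stationarity, $\bE\|P_E\one_B\|_{\HS}^2=|B|\Lambda(E)$ for every ball $B$. If $A^\omega$ is a bounded random operator, covariant under translations, then
\begin{equation}\label{eq:trace}
\bE\|A\one_{I_0}\|_{\HS}^2=\sum_{j\in\Z^d}\bE\|\one_{I_0+j}A\one_{I_0}\|_{\HS}^2=\sum_{j\in\Z^d}\bE\|\one_{I_0}A\one_{I_0-j}\|_{\HS}^2=\bE\|A^*\one_{I_0}\|_{\HS}^2 .
\end{equation}

\section{Hole probabilities for the Coulomb gas}\label{sec:hole}

This section is devoted to the following estimate. No regularity of $D$ is required.

\begin{theorem}\label{th:hole}
Let $a\in(0,1]$. There are $C,R_0$, depending only on $d,\beta,a$, such that for every infinite-volume Coulomb gas, every $R\ge R_0$, every open $D\subset B_R$ and all $k\ge0$, $L>0$,
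\begin{align}
\bP\big(\mu(D^a)\le k\big)&\le\exp\Big(-\frac\beta2T_L(D)+\beta kL+CR^d\log R\Big),\label{eq:holeU}\\
\bP\big(\mu(D)=0\big)&\ge\exp\Big(-\frac\beta2T(D^a)-CR^d\log R\Big).\label{eq:holeL}
\end{align}
\end{theorem}

Formula \eqref{eq:JLM} follows by taking $a=1$, with $D=B_{R-1}$, $k=0$, $L=R^2$ in \eqref{eq:holeU} and $D=B_R$ in \eqref{eq:holeL}.

We first work with $\bP_N$ and write $\mu=\sum_i\delta_{x_i}$. In this section all balls $B_r$ are centred at a fixed point $z$ with $|z|\le R_N/2$, and the constants do not depend on $N$ or $z$. The descent through scales by means of local equilibrium measures is in the spirit of \cite{BBNY}. Comparing probabilities by moving particles, at a combinatorial cost, is in the spirit of \cite{Tho}.

\subsection{Energy and resampling}
By a \emph{density} we mean a bounded nonnegative function with compact support. For a density $\nu$ put
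\[
F(\nu)=\frac12\iint g(x-y)\nu(x)\nu(y)\,dx\,dy+\int\Theta\nu,\qquad U^\nu=g*\nu+\Theta .
\]
Then $U^\nu\in C^1\cap H^2_{\rm loc}$ and $\Delta U^\nu=1-\nu$. For densities $\nu,\nu'$ of equal mass we write
\[
\|\nu'-\nu\|_*=\|\nabla g*(\nu'-\nu)\|=\|\nabla U^{\nu'}-\nabla U^{\nu}\| .
\]
Integration by parts gives, for compactly supported $v\in H^1(\R^d)$,
\begin{gather}
F(\nu')-F(\nu)=\int U^\nu(\nu'-\nu)+\frac12\|\nu'-\nu\|_*^2,\label{eq:expand}\\
\Big|\int v\,(\nu'-\nu)\Big|\le\|\nabla v\|\,\|\nu'-\nu\|_* .\label{eq:dual}
\end{gather}

Fix a smooth radial probability density $\chi$ supported in $\{|x|<a/2\}$, and let $\bar\mu=\mu*\chi$. As $g$ is superharmonic, $g*\chi*\chi\le g$. Also $\Theta*\chi-\Theta$ is constant. This leads to Onsager's classical smearing bound. Let $I$ be a set of $n$ indices and let $\bar\mu_{\out}=\sum_{i\notin I}\chi(\cdot-x_i)$. Replace $g$ by $g*\chi*\chi$ in all terms of $\cH$ that involve an index from $I$, and add the $n$ diagonal terms. We obtain
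\begin{equation}\label{eq:onsager}
\cH(x)-\cH(x_{I^c})\ge F(\bar\mu)-F(\bar\mu_{\out})-Cn .
\end{equation}
When a radius $r$ is given, $\bar\mu_{\out}$ refers to the set $I=\{i:x_i\in B_r\}$.

\begin{lemma}\label{lem:move}
Let $r\ge3$, $m\ge1$, $s\in\R$, and let $D\subset B_r$ be open, possibly empty. Let $\cA$ be an event. Suppose that every configuration in $\cA$ satisfies $\mu(B_{2r})\le m$ and admits a density $\sigma$, supported in $\overline{B}_{r+1}$, such that
\[
\int\sigma=\mu(B_r),\qquad \sigma*\chi=0\ \text{ on } D,\qquad F(\sigma+\bar\mu_{\out})\le F(\bar\mu)-s .
\]
Then $\bP_N(\cA)\le e^{-\beta s+Cm\log r}\,\bP_N(\mu(D)=0)$.
\end{lemma}

\begin{proof}
Let $\cA_I$ be the part of $\cA$ on which the indices of the points in $B_r$ form a given set $I$, and let $n=\#I$. Fix $x\in\cA_I$ and suppose that $n\ge1$. Replace the points $x_i$, $i\in I$, by independent points $y_i$ with probability density $\tilde\sigma/n$, where $\tilde\sigma=\sigma*\chi$. The mean of $\cH(y,x_{I^c})-\cH(x_{I^c})$ equals
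\[
\frac{n-1}{2n}\iint g(x'-x'')\tilde\sigma(x')\tilde\sigma(x'')\,dx'dx''+\int(g*\sigma)\,\bar\mu_{\out}+\int\Theta\tilde\sigma .
\]
We have $g*\chi*\chi\le g$, and $g\ge-C\log r$ on the set of differences of points of $B_{2r}$. So this mean is at most $F(\sigma+\bar\mu_{\out})-F(\bar\mu_{\out})+Cn\log r$. By \eqref{eq:onsager}, the mean of $\cH(y,x_{I^c})$ is at most $\cH(x)-s+Cn\log r$.

The density $\tilde\sigma/n$ is bounded by $\|\chi\|_\infty$ and vanishes outside $B_{2r}\setminus D$. Jensen's inequality therefore gives
\[
e^{-\beta\cH(x)}\le e^{-\beta s+Cm\log r}\,\|\chi\|_\infty^n\int_{(B_{2r}\setminus D)^I}e^{-\beta\cH(y,x_{I^c})}\,dy .
\]
This also holds for $n=0$, since then $s\le0$. Each configuration $(y,x_{I^c})$ on the right has at most $m$ points in $B_{2r}$ and none in $D$. We integrate over $x\in\cA_I$. With $p=\|\chi\|_\infty|B_r|$, the result is
\[
\bP_N(\cA_I)\le e^{-\beta s+Cm\log r}\,p^{n}\,\bP_N\big(x_i\in B_{2r}\text{ for } i\in I,\ \mu(B_{2r})\le m,\ \mu(D)=0\big).
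\]
Finally, we sum over $I$. For a fixed configuration, the sum of $p^{\#I}$ over the sets $I$ with all $x_i$, $i\in I$, in $B_{2r}$ is $(1+p)^{\mu(B_{2r})}$. On the event in question this is at most $e^{Cm\log r}$.
\end{proof}

At the largest scale we use the standard global estimate. Let $\nu_\infty=\one_{\{|x|<R_N\}}$.

\begin{lemma}\label{lem:global}
For $N\ge2$ and $s\ge0$ we have $\bP_N(\|\bar\mu-\nu_\infty\|_*^2\ge2s)\le e^{-\beta s+CN\log N}$.
\end{lemma}

\begin{proof}
The function $U^{\nu_\infty}$ is radial. Its radial derivative vanishes for $\rho<R_N$, and for $\rho>R_N$ it equals $\frac{\rho}{d}(1-(R_N/\rho)^d)\ge(\rho-R_N)/d$. Hence $U^{\nu_\infty}=\mathrm{const}+\zeta$, where $\zeta=0$ on $\supp\nu_\infty$ and $\zeta(x)\ge(|x|-R_N)_+^2/(2d)$. By \eqref{eq:onsager} with $I=\{1,\dots,N\}$ and by \eqref{eq:expand},
\[
\cH(x)\ge F(\nu_\infty)+\frac12\|\bar\mu-\nu_\infty\|_*^2+\sum_i(\zeta*\chi)(x_i)-CN .
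\]
Moreover, $\int e^{-\beta\zeta*\chi}\le CN$. On the other hand, Jensen's inequality for independent points with density $\nu_\infty/N$ gives $Z_N\ge\exp(-\beta F(\nu_\infty)-CN\log N)$. The claim follows.
\end{proof}

\subsection{Local equilibrium}
Fix a configuration and $r\ge8$. Let $n=\mu(B_r)$ and $M=2+n\|\chi\|_\infty$. Consider the functions $\sigma$ with
\[
0\le\sigma\le M\one_{B_{r+1}},\qquad\int\sigma=n .
\]
They form a convex, weakly compact subset of $L^2$ which contains $\bar\mu-\bar\mu_{\out}$. The functional $\sigma\mapsto F(\sigma+\bar\mu_{\out})$ is weakly continuous on this set. Let $\sigma_r$ be a minimizer, and put
\[
\nu_r=\sigma_r+\bar\mu_{\out},\qquad G_r=F(\bar\mu)-F(\nu_r)\ge0 .
\]
For a fixed $I$, the minimum is an infimum of continuous functions of the configuration, so $G_r$ is measurable.

By the first-order condition, $\sigma_r$ also minimizes the linear functional $\sigma\mapsto\int U^{\nu_r}\sigma$ over the same set. This has two consequences. First, by \eqref{eq:expand},
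\begin{equation}\label{eq:gain}
\|\bar\mu-\nu_r\|_*^2\le2G_r .
\end{equation}
Second, there is a level $c_r$ such that, almost everywhere in $B_{r+1}$,
\begin{equation}\label{eq:bathtub}
\sigma_r=0\ \text{ on }\{U^{\nu_r}>c_r\},\qquad\sigma_r=M\ \text{ on }\{U^{\nu_r}<c_r\}.
\end{equation}

Let $c_0=c_0(d)\in(0,1)$ be a small constant, to be chosen in the next lemma. We call a configuration \emph{regular at scale $r$} if there is a density $\nu$ of mass $N$ such that
\[
U^\nu\text{ is constant on }B_{r/2}\qquad\text{and}\qquad\|\bar\mu-\nu\|_*^2\le c_0r^{d+2}.
\]
Note that then $\nu=1$ almost everywhere in $B_{r/2}$.

\begin{lemma}\label{lem:descent}
The constant $c_0$ can be chosen so that the following holds for $r\ge8$ and every configuration which is regular at scale $8r$.
\begin{itemize}
\item[(a)] $\mu(B_{2r})\le Cr^d$.
\item[(b)] If $2G_r\le c_0r^{d+2}$, then $U^{\nu_r}$ is constant on $B_{r/2}$, and the configuration is regular at scale $r$.
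\end{itemize}
\end{lemma}

\begin{proof}
Let $\nu$ be the density given by regularity at scale $8r$.

(a) Take $v\in C_c^\infty(B_{4r})$ with $0\le v\le1$, $v=1$ on $B_{3r}$ and $\|\nabla v\|^2\le Cr^{d-2}$. By \eqref{eq:dual},
\[
\mu(B_{2r})\le\int v\bar\mu\le|B_{4r}|+\|\nabla v\|\,\|\bar\mu-\nu\|_*\le Cr^d .
\]

(b) Put $r'=7r/8$ and $u=|U^{\nu_r}-c_r|$. In $B_{r'}$ we have $\bar\mu_{\out}=0$, so $\Delta U^{\nu_r}=1-\sigma_r$ there. Since $M\ge2$, Kato's inequality and \eqref{eq:bathtub} give $\Delta u\ge\one_{\{u>0\}}$ in $B_{r'}$. Since $\nabla U^\nu=0$ in $B_{r'}$, \eqref{eq:gain} gives
\[
\|\nabla u\|_{L^2(B_{r'})}\le\|\nu_r-\nu\|_*\le\|\nu_r-\bar\mu\|_*+\|\bar\mu-\nu\|_*\le2\sqrt{c_0}\,(8r)^{(d+2)/2}.
\]
If $c_0$ is small, Lemma \ref{lem:obstacle} applies to $x\mapsto(r')^{-2}u(z+r'x)$. It shows that $u=0$ on $B_{r/2}$. By \eqref{eq:gain}, the density $\nu_r$ then witnesses regularity at scale $r$.
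\end{proof}

\begin{proposition}\label{prop:local}
There is $r_*$ such that for $r_*\le r\le R_N/8$ there is an event $\cR$ with
\[
\bP_N(\cR^c)\le\exp(-\beta c_0r^{d+2}/4),
\]
on which $\mu(B_{2r})\le Cr^d$ and $U^{\nu_r}$ is constant on $B_{r/2}$.
\end{proposition}

\begin{proof}
Let $r_j=8^jr$, and let $J\ge1$ be the largest index with $r_J\le R_N$. Define
\[
\cR_J=\{\|\bar\mu-\nu_\infty\|_*^2\le c_0r_J^{d+2}\},\qquad
\cR_j=\cR_{j+1}\cap\{2G_{r_j}\le c_0r_j^{d+2}\},\quad 0\le j<J .
\]
The ball $B_{r_J/2}$ lies in $\supp\nu_\infty$, so on $\cR_J$ the configuration is regular at scale $r_J$. By Lemma \ref{lem:descent} and downward induction, it is regular at scale $r_j$ on $\cR_j$. The same lemma shows that $\cR=\cR_0$ has the two stated properties.

On $\cR_{j+1}\setminus\cR_j$ we have $\mu(B_{2r_j})\le Cr_j^d$ and $G_{r_j}>c_0r_j^{d+2}/2$. Lemma \ref{lem:move}, with $D=\emptyset$ and $\sigma=\sigma_{r_j}$, gives
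\[
\bP_N(\cR_{j+1}\setminus\cR_j)\le\exp\big(-\beta c_0r_j^{d+2}/2+Cr_j^d\log r_j\big).
\]
Since $N\le Cr_J^d$, Lemma \ref{lem:global} bounds $\bP_N(\cR_J^c)$ by the same expression with $j=J$. For large $r$, the sum over $0\le j\le J$ is at most $\exp(-\beta c_0r^{d+2}/4)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:hole}}
Let $D\subset B_R$, the ball being centred at $z$. Take $r=A_1R$, where $A_1\ge4$ is fixed so that $c_0A_1^{d+2}\ge2T(B_1)$. Let $R$ be large and $R_N\ge8r$. Then the event $\cR$ of Proposition \ref{prop:local} satisfies
\[
\bP_N(\cR^c)\le e^{-\beta T(B_R)/2}\le\tfrac12 .
\]
On $\cR$ we have $\nu_r=\sigma_r=1$ almost everywhere in $B_{r/2}\supset B_{R+2}$.

\emph{Upper bound.} Let $K$ be the closure of $D^{a/2}$. Let $v\in H_0^1(D)$, $0\le v\le L$, attain $T_L(D)$. The function $v*\chi$ is at most $L$ and vanishes outside $K$. Hence $\int v\bar\mu\le kL$ whenever $\mu(K)\le k$. On $\cR\cap\{\mu(K)\le k\}$, \eqref{eq:gain} and \eqref{eq:dual} give
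\[
2G_r\ge\|\bar\mu-\nu_r\|_*^2\ge2\int v\,(\nu_r-\bar\mu)-\|\nabla v\|^2\ge T_L(D)-2kL .
\]
We apply Lemma \ref{lem:move} with $\sigma=\sigma_r$ and with the empty set in place of $D$. Then we add $\bP_N(\cR^c)\le e^{-\beta T_L(D)/2}$. This bounds $\bP_N(\mu(K)\le k)$ by the right-hand side of \eqref{eq:holeU}.

\emph{Lower bound.} Let $v=w_{D^a}*\chi\in C_c^\infty(B_{R+2})$. Then $\Delta v\ge-1$ everywhere, $\Delta v=-1$ on $D^{a/2}$, and $\|\nabla v\|^2\le T(D^a)$. On $\cR$, the function $\sigma=\sigma_r+\Delta v$ is therefore a density of mass $\mu(B_r)$, and $\sigma*\chi=0$ on $D$. Since $U^{\nu_r}$ is constant near $\supp v$, \eqref{eq:expand} gives
\[
F(\sigma+\bar\mu_{\out})=F(\nu_r)+\frac12\|\nabla v\|^2\le F(\bar\mu)+\frac12T(D^a).
\]
Lemma \ref{lem:move} with $\cA=\cR$ and $s=-T(D^a)/2$ now bounds $\bP_N(\mu(D)=0)$ from below by the right-hand side of \eqref{eq:holeL}.

\emph{Passage to the limit.} Both bounds are uniform in $z$, so they hold for the configuration seen from the random point $z_N$. In the space of counting measures, the set $\{\mu(K)\le k\}$ is open and the set $\{\mu(D)=0\}$ is closed. By the portmanteau theorem, both bounds pass to the limit in law. It remains to note that $K\subset D^a$. \qed

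\section{Upper bound for the IDS}\label{sec:upper}

From now on $\mu$ is an infinite-volume Coulomb gas, and the balls $B_R$ are centred at the origin.

\begin{theorem}\label{th:upper}
Under \textup{(\textbf{B})} and \textup{(\textbf{W})},
\[
\limsup_{E\searrow0}E^{1+d/\alpha}\log\Lambda(E)<0 .
\]
If $\phi(\lambda)=\lambda$, this upper limit is at most $-\beta K_d/2$.
\end{theorem}

Fix $\eps\in(0,1/4)$. The constants in this section may depend on $\eps$, but not on $E$. The proof has three steps.

\subsection*{STEP 1. Reduction to an alloy-type potential indexed by cells}
We first pass to a ball, using an averaged form of the IMS localization formula.

\begin{lemma}\label{lem:IMS}
There are $A\ge1$ and $C$ such that for $0<E\le1$ and $R=AE^{-1/\alpha}$,
\[
\Lambda(E)\le C\,\bP\big(\lambda_1^V(B_R)<(1+3\eps)E\big).
\]
\end{lemma}

\begin{proof}
Let $f$ be in the range of $P_E$, and put $f_y=\eta_R(\cdot-y)f$. Then $\int|f_y(x)|^2dy=|f(x)|^2$, and by Plancherel's theorem
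\[
\int\cE(f_y)\,dy=\iint\phi(|\xi+\xi'|^2)\,|\hat f(\xi)|^2\,|\hat\eta_R(\xi')|^2\,d\xi\,d\xi' .
\]
The properties of $\phi$ give $\phi(|\xi+\xi'|^2)\le(1+\eps)\phi(|\xi|^2)+(1+\eps^{-1})\phi(|\xi'|^2)$. By \eqref{eq:eta}, we can choose $A$ so that $(1+\eps^{-1})\cE(\eta_R)\le\eps E$. Then
\begin{equation}\label{eq:IMS}
\int\cE^V(f_y)\,dy\le(1+\eps)\cE^V(f)+\eps E\|f\|^2\le(1+2\eps)E\|f\|^2 .
\end{equation}

Call $y$ \emph{bad} if $\lambda_1^V(B_R+y)<(1+3\eps)E$, and put
\[
b(x)=\Big(\int\eta_R(x-y)^2\,\one_{\{y\text{ is bad}\}}\,dy\Big)^{1/2}.
\]
If $y$ is not bad, then $\cE^V(f_y)\ge(1+3\eps)E\|f_y\|^2$, because $f_y$ can be mollified inside $B_R+y$. So the left-hand side of \eqref{eq:IMS} is at least $(1+3\eps)E(\|f\|^2-\|bf\|^2)$. It follows that $\|bf\|^2\ge\frac\eps2\|f\|^2$ on the range of $P_E$. By \eqref{eq:trace} and \eqref{eq:HS},
\[
\frac\eps2\Lambda(E)\le\bE\|bP_E\one_{I_0}\|_{\HS}^2=\bE\|P_E\,b\one_{I_0}\|_{\HS}^2\le C\,\bE\int_{I_0}b^2=C\,\bP(0\text{ is bad}).\qedhere
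\]
\end{proof}

Next we make the reduction of \cite{BKOP}, keeping the full occupation numbers. Let $a=\min(1,a_0/4)$. Partition $\R^d$ into a grid $\cT$ of half-open cubes of diameter $a$, which we call \emph{cells}. Put
\[
n_Q(\omega)=\mu^\omega(Q),\qquad\overline V^{\,\omega}(x)=A_0\sum_{Q\in\cT}n_Q(\omega)\,\one_{Q^{3a}}(x).
\]
If $y\in Q$ and $x\in Q^{3a}$, then $|x-y|<4a\le a_0$. Hence $V\ge\overline V$, and
\begin{equation}\label{eq:alloy}
\Lambda(E)\le C\,\bP\big(\lambda_1^{\overline V}(B_R)<(1+3\eps)E\big),\qquad R=AE^{-1/\alpha}.
\end{equation}

\subsection*{STEP 2. A low eigenvalue forces an almost empty union of cells}
Let $\cD_R$ be the family of interiors of unions of closed cells contained in $B_{R+2}$. It has at most $e^{CR^d}$ elements.

\begin{lemma}\label{lem:cells}
There are $c,C>0$ such that the following holds for all small $E$, with $R=AE^{-1/\alpha}$ and $L=C/E$. If $\lambda_1^{\overline V}(B_R)<(1+3\eps)E$, then there is $D\in\cD_R$ with
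\[
\mu(D^a)\le CER^d\qquad\text{and}\qquad T_L(D)\ge cE^{-1-d/\alpha}.
\]
If $\phi(\lambda)=\lambda$, the same set satisfies
\[
T_L(D)\ge K_d\Big(\frac{(1+3\eps)E}{(1-2\eps)^2}\Big)^{-1-d/2}.
\]
\end{lemma}

\begin{proof}
Take $\psi\in C_c^\infty(B_R)$ with $\|\psi\|=1$ and $\cE^{\overline V}(\psi)<(1+3\eps)E<2E$. Let $\psi_1=|\psi*\chi|$, with $\chi$ as in Section \ref{sec:hole}. This function is Lipschitz, it is supported in $B_{R+1/2}$, and $\|\psi_1\|\le1$.

Let $\tilde\chi(\xi)=\int e^{-ix\cdot\xi}\chi(x)\,dx$. Both $|\xi|^2|\tilde\chi(\xi)|^2$ and $|1-\tilde\chi(\xi)|^2$ are at most $C\min(|\xi|^2,1)$. By \eqref{eq:phi},
\begin{equation}\label{eq:psi}
\|\nabla\psi_1\|^2\le C_3E,\qquad\|\psi-\psi*\chi\|^2\le C_3E .
\end{equation}

By (\textbf{B}), there is $C_4$ such that $\phi(|\xi|^2)\ge4E$ for $|\xi|\ge C_4E^{1/\alpha}$. Hence at least half of the mass of $|\hat\psi|^2$ lies in the ball $\{|\xi|<C_4E^{1/\alpha}\}$. On this ball $|\tilde\chi|\ge1/2$ if $E$ is small. The Fourier transform of $\psi*\chi$ is bounded by $\int\psi_1$, so $(\int\psi_1)^2\ge cE^{-d/\alpha}$. We can thus fix $\gamma\in(0,\eps]$, independent of $E$, such that
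\begin{equation}\label{eq:L1}
\int\psi_1\ge3\gamma\,|B_{R+1}|^{1/2}.
\end{equation}

Let $h=\gamma|B_{R+1}|^{-1/2}$, and let $D$ be the interior of the union of all closed cells which meet $\{\psi_1\ge h\}$. Then $D\in\cD_R$, and $D$ contains the compact set $\{\psi_1\ge h\}$.

\emph{The set $D^a$ contains few points.} Suppose that a cell $Q$ meets $D^a$. Then there is $x$ with $\psi_1(x)\ge h$ and $\dist(x,Q)<2a$. By the Cauchy--Schwarz inequality, $h^2\le\|\chi\|^2\int_{Q^{3a}}|\psi|^2$. Therefore
\[
\mu(D^a)\le\sum_{Q:\,Q\cap D^a\ne\emptyset}n_Q\le\frac{\|\chi\|^2}{A_0h^2}\int\overline V|\psi|^2\le CER^d .
\]

\emph{The set $D$ has large torsional rigidity.} We have
\[
\int\psi_1\le2h|B_{R+1}|+|\{\psi_1>2h\}|^{1/2}.
\]
Together with \eqref{eq:L1}, this gives $|\{\psi_1>2h\}|\ge\gamma^2|B_{R+1}|$. Put
\[
L'=\frac{\gamma^4}{C_3E},\qquad v=L'\min\big((\psi_1/h-1)_+,1\big)\in H_0^1(D).
\]
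Then $\int v\ge L'\gamma^2|B_{R+1}|$. By \eqref{eq:psi}, $\|\nabla v\|^2\le(L'/h)^2C_3E=L'\gamma^2|B_{R+1}|$. So for $L\ge L'$,
\[
T_L(D)\ge L'\gamma^2|B_{R+1}|\ge cE^{-1-d/\alpha}.
\]

Finally, let $\phi(\lambda)=\lambda$. The function $(\psi_1-h)_+$ belongs to $H^1_0(D)$, and its Dirichlet integral is at most $\|\nabla\psi\|^2<(1+3\eps)E$. For small $E$, \eqref{eq:psi} gives
\[
\|(\psi_1-h)_+\|\ge1-\sqrt{C_3E}-\gamma\ge1-2\eps .
\]
Hence $\lambda_1(D)\le(1+3\eps)(1-2\eps)^{-2}E$. We take $C$ so large that $L\ge(R+2)^2$. Then $T_L(D)=T(D)$, and Proposition \ref{prop:KJ} completes the proof.
\end{proof}

\subsection*{STEP 3. Final estimates}
Let $T_*$ denote either of the lower bounds for $T_L(D)$ in Lemma \ref{lem:cells}, and let $k=CER^d$. Note that $kL\le CR^d$. By \eqref{eq:alloy}, Lemma \ref{lem:cells} and \eqref{eq:holeU},
\[
\Lambda(E)\le C\sum_{D\in\cD_R:\ T_L(D)\ge T_*}\bP\big(\mu(D^a)\le k\big)\le\exp\Big(-\frac\beta2T_*+CR^d\log R\Big).
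\]
We have $R^d\log R=o(E^{-1-d/\alpha})$. This proves the first assertion of Theorem \ref{th:upper}. For $\phi(\lambda)=\lambda$ we use the second value of $T_*$, let $E\searrow0$, and then let $\eps\searrow0$. \qed

\section{Lower bound and final estimates of the IDS}\label{sec:lower}

\begin{theorem}\label{th:lower}
Under \textup{(\textbf{B})} and \textup{(\textbf{W})}, $\log\Lambda(E)\ge-C\ell(E)E^{-1-d/\alpha}$ for all small $E$. If $\phi(\lambda)=\lambda$, then
\[
\liminf_{E\searrow0}E^{1+d/2}\log\Lambda(E)\ge-\frac\beta2K_d .
\]
\end{theorem}

\begin{proof}
Suppose that $f\in C_c^\infty(B_R)$ satisfies $\|f\|=1$ and $\cE(f)\le(1-\eps)E$. Suppose also that an open set $D\subset B_{R+a_1}$ contains $\supp f+B_{a_1}$. If $\mu(D)=0$, then $V=0$ on $\supp f$, and so $\cE^V(f)\le(1-\eps)E$. By the spectral theorem, in this case
\[
\eps\le\|P_Ef\|^2\le\|P_E\one_{B_R}\|_{\HS}^2 .
\]
Taking expectations gives $|B_R|\Lambda(E)\ge\eps\,\bP(\mu(D)=0)$. By \eqref{eq:holeL} with $a=1$, for fixed $\eps$ and large $R$,
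\begin{equation}\label{eq:lower}
\log\Lambda(E)\ge-\frac\beta2T(D^1)-CR^d\log R .
\end{equation}
It remains to choose $f$ and $D$.

\emph{The Laplacian.} Choose $R$ with $\lambda_1(B_R)=(1-2\eps)E$, and take $D=B_{R+a_1}$. A suitable $f$ exists by the variational principle. By \eqref{eq:T},
\[
T(D^1)=(1+o(1))K_d\big((1-2\eps)E\big)^{-1-d/2}.
\]
Letting $\eps\searrow0$ gives the second assertion.

\emph{General $\phi$ with $\alpha=2$.} Take $\eps=1/2$, $f=\eta_R$, $D=B_{R+a_1}$ and $R=A_2E^{-1/2}$. By \eqref{eq:eta}, this is admissible if $A_2$ is large. Then $T(D^1)\le CE^{-1-d/2}$.

\emph{The case $\alpha<2$.} Now we leave room for clusters of charges. Let $R$ be large and $s=R^{\alpha/d}$. Take $\theta_0\in C_c^\infty(B_{a_1+4})$ with $\theta_0=1$ on $B_{a_1+3}$, and put
\[
\theta=\sum_{j\in s\Z^d}\theta_0(\cdot-j),\qquad f_0=\eta_R(1-\theta),\qquad D=B_{R+a_1}\setminus\bigcup_{j\in s\Z^d}(\overline B_2+j).
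\]
Then $\supp f_0+B_{a_1}\subset D$. At most $C(R/s)^d$ translates of $\theta_0$ meet $B_R$, so
\[
\|\eta_R\theta\|_{H^1}^2\le Cs^{-d}=CR^{-\alpha}.
\]
By \eqref{eq:phi} and \eqref{eq:eta}, $\|f_0\|\ge1/2$ and $\cE(f_0)\le CR^{-\alpha}$. Thus $f=f_0/\|f_0\|$ is admissible with $\eps=1/2$ and $R=A_2E^{-1/\alpha}$, for a large constant $A_2$.

Every $v\in C_c^\infty(D^1)$ vanishes on the balls $B_1+j$, $j\in s\Z^d$. Let $Q_j$ be the cube of side $s$ centred at $j$, and let $\Gamma=\int_1^{s\sqrt d}t^{1-d}dt$. For a unit vector $e$ and $\rho\geq1$ with $j+\rho e\in Q_j$, the Cauchy--Schwarz inequality gives
\[
|v(j+\rho e)|^2\le\Gamma\int_1^\rho|\nabla v(j+te)|^2t^{d-1}dt .
\]
Integration in polar coordinates yields $\int_{Q_j}|v|^2\le C\Gamma s^d\int_{Q_j}|\nabla v|^2$. Summing over $j$, we get $\lambda_1(D^1)\ge c/(\Gamma s^d)$. Since $\Gamma\le C\ell(E)$, \eqref{eq:T} shows that
\[
T(D^1)\le C\Gamma R^{d+\alpha}\le C\ell(E)E^{-1-d/\alpha}.
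\]
We conclude by \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:phi}]
Combine Theorems \ref{th:upper} and \ref{th:lower}. For the Ginibre process, $\beta=4\pi$ and $K_2=\pi j_2^4/8$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:DV}]
Let $\mathbb L(t)=\int e^{-tE}\Lambda(dE)=t\int_0^\infty e^{-tE}\Lambda(E)\,dE$. By \eqref{eq:HS}, $\Lambda(E)\le Ce^{2E}$. Theorem \ref{th:main} and Laplace's method therefore give, as $t\to\infty$,
\[
\log\mathbb L(t)\sim-\inf_{E>0}\Big(tE+\frac\beta2K_dE^{-1-d/2}\Big)=-\frac{d+4}{d+2}\Big(\frac{(d+2)\beta K_d}{4}\Big)^{\frac2{d+4}}t^{\frac{d+2}{d+4}} .
\]
Let $u_t(x,y)$ be the Feynman--Kac kernel of $e^{-tH^\omega}$. Then $\mathbb L(t)=\bE\,u_t(0,0)$, and the quantity in the corollary is $S(t)=\bE\int u_t(0,y)\,dy$. From $u_t(0,y)^2\le u_t(0,0)u_t(y,y)$ and stationarity we get $\bE\,u_t(0,y)\le\mathbb L(t)$. Also $u_1\le(4\pi)^{-d/2}\le1$. Hence
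\[
\mathbb L(t+1)\le S(t)\le|B_t|\,\mathbb L(t)+\mathbf P^0(|X_t|\ge t).
\]
The last term decays exponentially in $t$, so $\log S(t)\sim\log\mathbb L(t)$.
\end{proof}

\appendix
\section{A lemma on the obstacle problem}\label{sec:app}

The following statement was used in Lemma \ref{lem:descent}. The last step of its proof is Caffarelli's non-degeneracy argument \cite{Caf}.

\begin{lemma}\label{lem:obstacle}
There is $c_1=c_1(d)>0$ with the following property. Let $u\in H^1(B_1)$ be continuous and nonnegative. Suppose that $\Delta u\ge\one_{\{u>0\}}$ in the sense of distributions, and that $\|\nabla u\|_{L^2(B_1)}\le c_1$. Then $u=0$ on $B_{4/7}$.
\end{lemma}

\begin{proof}
Test the inequality with a fixed nonnegative function in $C_c^\infty(B_1)$ which equals $1$ on $B_{6/7}$. This gives $|\{u>0\}\cap B_{6/7}|\le Cc_1$. If $c_1$ is small, $u$ thus vanishes on at least half of $B_{6/7}$, and the Poincar\'e inequality gives $\|u\|_{L^2(B_{6/7})}\le Cc_1$. Since $u$ is subharmonic, $u\le Cc_1$ on $B_{5/7}$. We take $c_1$ so small that $Cc_1<1/(98d)$.

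Suppose that $u(x_0)>0$ for some $x_0\in B_{4/7}$. The function $u(x)-|x-x_0|^2/(2d)$ is subharmonic in the open set $\{u>0\}\cap\{|x-x_0|<1/7\}$, and it is positive at $x_0$. At each boundary point of this set either $u=0$ or $|x-x_0|=1/7$. In both cases the function is nonpositive there. This contradicts the maximum principle.
\end{proof}

\end{document}
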